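\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Hy}{\mathbb H}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\Sob}{S_{\rm Sob}}

\title{Sharp constants and strict binding for a critical Grushin embedding
in every dimension other than three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(Q=m+2n\) and \(q=2Q/(Q-2)\). Deng and Yang showed that the best
constant in
\[
 \int_{\R^{m+n}}\bigl(|\nabla_xu|^2+|x|^2|\nabla_yu|^2+a|u|^2\bigr)
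 \geq S_a\left(\int_{\R^{m+n}}(1+|x|^2)^{n/(Q-2)}|u|^q\right)^{2/q}
\]
is attained for \(a\) in a binding interval \((a_-,a_+)\). They proved this
interval nonempty for \(n=1\) and even \(m\geq6\). We prove that it is
nonempty whenever \(m+n\neq3\), and that it is always bounded. For
\(m+n\geq4\) we have \(a_-<3n/4\), the endpoint \(a_+\) is comparable to
\(m^2n/(m+n)\), and \(a_+=mn/4+O_n(1)\). Either \(S_{a_+}\) is attained or
\(a_+\) is an explicit rational number. On the way we find the sharp constant
and all extremals of the homogeneous Grushin--Sobolev inequality for all
\(m,n\geq1\), with no symmetry assumption.
\end{abstract}

\noindent\textbf{Keywords.} Baouendi--Grushin operator; sharp constants;
strict binding; Gagliardo--Nirenberg inequality.

\medskip
\noindent\textbf{2020 Mathematics Subject Classification.} 35H20, 35J70,
35B33, 46E35.

\section{Introduction}

Fix \(m,n\geq1\) and write \(z=(x,y)\in\R^m\times\R^n\). Put
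\[
 N=m+n,\qquad Q=m+2n,\qquad q=\frac{2Q}{Q-2},\qquad s=\frac n{Q-2},\qquad
 \nabla_G=(\nabla_x,|x|\nabla_y).
\]
For real-valued \(u\) and \(a>0\), consider
\[
 \E_G(u)=\int|\nabla_Gu|^2,\qquad \E_a(u)=\E_G(u)+a\|u\|_2^2,\qquad
 \M(u)=\int(1+|x|^2)^s|u|^q.
\]
The completions of \(C_c^\infty(\R^N)\) under \(\E_a\) and \(\E_G\) are
\(H_a\) and \(D_G^{1,2}\). Three constants are involved:
\[
 S_a=\inf_{H_a}\frac{\E_a(u)}{\M(u)^{2/q}},\qquad
 S_G=\inf_{D_G^{1,2}}\frac{\E_G(u)}{\|u\|_q^2},\qquad
 S_E(a)=\inf_{H^1(\R^N)}\frac{\|\nabla u\|_2^2+a\|u\|_2^2}{\|u\|_q^2}.
\]
The quotient for \(S_G\) is invariant under
\(D_{r,c}u=r^{-(Q-2)/2}u(x/r,(y-c)/r^2)\), and
\(S_E(a)=a^{n/Q}S_E(1)\). Let \(a_0\) solve \(S_E(a_0)=S_G\). The binding set
is
\[
 \B=\{a>0:S_a<\min\{S_G,S_E(a)\}\}.
\]

Deng and Yang \cite{DY} derived the following facts from a profile
decomposition. We use them as stated.
\begin{itemize}
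\item[(A)] \cite[Theorem 1.2]{DY} One has
\(0<S_a\leq\min\{S_G,S_E(a)\}\). For \(a\in\B\), the constant \(S_a\) is
attained and normalized minimizing sequences are compact up to
\(y\)-translations.
\item[(B)] \cite[Theorem 1.3, Corollary 7.5]{DY} If \(\B\neq\varnothing\),
then \(\B=(a_-,a_+)\) with \(0\leq a_-<a_0<a_+\leq\infty\). Moreover
\(S_a=S_E(a)\) for \(a\leq a_-\) and \(S_a=S_G\) for \(a\geq a_+\). The
constant is not attained for \(a>a_+\).
\item[(C)] \cite[Theorems 1.2 and 1.3]{DY} Suppose \(a_+<\infty\) and
\(S_{a_+}\) is not attained. Let \(u_j\) be normalized minimizers at
\(a_j\uparrow a_+\). Along a subsequence, \(D_{r_j,c_j}^{-1}u_j\) converges in
\(D_G^{1,2}\) to a normalized extremal for \(S_G\), for some \(c_j\) and
\(r_j\to0\).
\end{itemize}
They proved \(\B\neq\varnothing\) for \(n=1\) and even \(m\geq6\)
\cite[Theorem 1.4]{DY}. They left open the other dimensions, the position of
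the endpoints, and the finiteness of \(a_+\).

For \(Q>4\), define
\[
 a_G=\frac{m^2n(Q-4)}{4Q(N-1)}.
\]

\begin{theorem}\label{thm:binding}
If \(m+n\neq3\), then \(\B\neq\varnothing\). More precisely:
\begin{enumerate}
\item[(i)] if \(m+n\geq4\), then \(a_0<a_G\) and \([a_0,a_G)\subset\B\);
\item[(ii)] if \(m=n=1\), then \(\B=(0,a_+)\) with \(a_+>a_0\).
\end{enumerate}
\end{theorem}

The next result locates the interval.

\begin{theorem}\label{thm:endpoints}
For all \(m,n\geq1\), one has \(S_a<S_E(a)\) when \(a\geq3n/4\). The constant
\(S_a\) is not attained when
\begin{equation}\label{eq:nonatt}
 a>1+\min\left\{\frac{mn}4,\frac{6m^2n}N\right\}\quad(N\geq3),\qquad
 a>\frac{3\pi^2}{16}+\frac23\quad(N=2).
\end{equation}
In particular \(\B\) is bounded. For \(N\geq4\),
\begin{equation}\label{eq:location}
 a_-<\frac{3n}4,\qquad
 \frac{n(m-n-3)}4<a_G\leq a_+\leq\frac{mn}4+1,\qquad
 \frac1{20}\leq\frac{Na_+}{m^2n}\leq8.
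\end{equation}
\end{theorem}

For fixed \(n\), both endpoints are thus known up to an error that stays
bounded as \(m\to\infty\). When \(n=1\), the interval found in \cite{DY} is
asymptotically \((m/(4e),m/4)\). We obtain \(a_-<3/4\) and
\(|a_+-m/4|\leq1\).

\begin{theorem}\label{thm:right}
Let \(\B\neq\varnothing\). Then \(S_{a_+}\) is attained, unless \(Q\geq7\) and
\(a_+=a_G\). In particular, for \(m=n=1\), the constant \(S_a\) is attained
exactly when \(0<a\leq a_+\).
\end{theorem}

Our arguments need the value of \(S_G\). Among functions radial in \(x\), the
sharp constant is known from the work of Jerison and Lee \cite{JL}, Garofalo
and Vassilev \cite{GV}, and Dou, Sun, Wang and Zhu \cite{DSWZ}. The last
authors conjectured that the unrestricted constant is the same, for every
power of \(|x|\) in the operator. They proved this when the critical exponent
is an integer, extending Beckner's treatment of \((m,n)=(1,1),(2,1)\)
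\cite{Be01}. The case \(n=1\), \(m\) even follows by averaging two Heisenberg
structures \cite[Proposition 3.6]{DY}. We prove the conjecture for the
operator \(\Delta_G=\Delta_x+|x|^2\Delta_y\).

\begin{theorem}\label{thm:sharp}
For all \(m,n\geq1\),
\[
 S_G=\frac{m(Q-2)}4\,|\Sp^N|^{2/Q}.
\]
The extremals are exactly the nonzero multiples of \(D_{r,c}F\), where
\[
 F(x,y)=\bigl((1+|x|^2)^2+4|y|^2\bigr)^{-(Q-2)/4}.
\]
\end{theorem}

The hyperbolic symmetry behind this result is due to Beckner \cite{Be01} and
to Monti and Morbidelli \cite{MM}. We observe that, once this symmetry is
imposed, the problem becomes a subcritical inequality on the round sphere
\(\Sp^N\). No rearrangement in \(x\) is needed.

\begin{remark}
We do not decide whether \(\B\) is empty for \((m,n)=(2,1)\) and \((1,2)\).
Rough trial computations, which are not proofs, suggest that it is empty in
both cases. The exact value of \(a_+\) also remains open, as does that of
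\(a_-\) for \(N\geq4\).
\end{remark}

Sections 2 and 3 concern the two limiting problems, and Section 2 contains
the proof of Theorem \ref{thm:sharp}. Theorem \ref{thm:binding} is proved in
Section 4. The remaining two theorems are proved in Section 5.

\section{The singular model}

\subsection{A Cayley transform}

Put \(t=|x|^2\), \(\theta=x/|x|\), \(Y=2y\) and \(H=(1+t)^2+|Y|^2\). Then
\(F=H^{-(Q-2)/4}\) and \(F^2=HF^q\). The identities
\(|\nabla_GH|^2=16tH\) and \(\Delta_GH=4m+4(Q+2)t\) give
\begin{equation}\label{eq:F}
 -\Delta_GF=m(Q-2)F^{q-1}.
\end{equation}
Define \(\mathcal C(x,y)=(\xi,\zeta)\in\R^m\times\R^{n+1}\) by
\[
 \xi=\frac{2x}{\sqrt H},\qquad
 \zeta=(\zeta_0,\ldots,\zeta_n)=\frac{(1-t^2-|Y|^2,\,2Y)}{H}.
\]
The map \((t,Y)\mapsto\zeta\) is the M\"obius map from the half-space to the
unit ball. It has conformal factor \(2/H\), and
\(1-|\zeta|^2=4t/H=|\xi|^2\). Hence \(\mathcal C\) is a diffeomorphism from
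\(\R^N\) onto \(\Sp^N\) minus a point. The round measure pulls back to
\[
 d\sigma=|\xi|^{m-2}\,d\zeta\,d\theta=2^QF^q\,dz.
\]
For a function \(v(\zeta,\theta)\) on \(\Sp^N\), set
\[
 |Dv|^2=(1-|\zeta|^2)|\nabla_\zeta v|^2+\frac{|\nabla_\theta v|^2}{1-|\zeta|^2}
 =|\nabla_{\Sp^N}v|^2-\bigl(|\zeta|^2|\nabla_\zeta v|^2
 -(\zeta\cdot\nabla_\zeta v)^2\bigr).
\]
When \(m=1\), we have \(\theta=\pm1\) and the term \(\nabla_\theta v\) is
absent. This is the form of a spherical Grushin operator studied in
\cite{CCM}. We have \(|Dv|\leq|\nabla_{\Sp^N}v|\), with equality if \(v\) is
radial in \(\zeta\).

Since \(|\nabla_G\,\cdot\,|^2=4t|\nabla_{t,Y}\,\cdot\,|^2+t^{-1}|\nabla_\theta\,\cdot\,|^2\),
we get \(H|\nabla_G(v\circ\mathcal C)|^2=4|Dv|^2\). Let
\(u=2^{(Q-2)/2}F\,(v\circ\mathcal C)\). Integration by parts and
\eqref{eq:F} give
\begin{equation}\label{eq:sphere}
 \E_G(u)=\mathcal A(v):=\int_{\Sp^N}\Bigl(|Dv|^2+\frac{m(Q-2)}4v^2\Bigr)d\sigma,
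 \qquad \int|u|^q\,dz=\int_{\Sp^N}|v|^q\,d\sigma.
\end{equation}
A point has zero \(H^1\) capacity in \(\Sp^N\), because \(N\geq2\). Thus
\(D_G^{1,2}\) corresponds to the closure \(\mathcal H\) of the Lipschitz
functions on \(\Sp^N\) under \(\mathcal A\). The group \(O(n+1)\), acting on
\(\zeta\), preserves \(\mathcal H\) and \(\mathcal A\).

\subsection{Symmetry of extremals}

We use two known results. First, \(S_G\) is attained for all \(m,n\)
\cite[Theorem 1.1]{GLT}; see also \cite[Section 3.2]{DY}. Second, for the
normalized measure on \(\Sp^N\) and finite \(p\) with \(2<p\leq2N/(N-2)\),
\begin{equation}\label{eq:beckner}
 \|v\|_p^2\leq\|v\|_2^2+\frac{p-2}N\|\nabla_{\Sp^N}v\|_2^2.
\end{equation}
This is due to Bidaut-V\'eron and V\'eron \cite{BV} and to Beckner
\cite{Be93}. The reflection argument below follows Lopes \cite{Lo}.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let \(u\) be an extremal, and let \(v\in\mathcal H\) correspond to it. Suppose
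that a hyperplane \(\{\zeta\cdot e=0\}\) bisects the measure
\(|v|^q\,d\sigma\). We claim that \(v\) is even across it.

Let \(v_\pm\) be the even extensions of \(v\) from
\(\{\pm\zeta\cdot e>0\}\). Approximation by Lipschitz functions shows that
\(v_\pm\in\mathcal H\) and
\(\mathcal A(v_+)+\mathcal A(v_-)=2\mathcal A(v)\). Also
\(\|v_\pm\|_q=\|v\|_q\). Hence \(v_+\) is an extremal, with the same
Euler--Lagrange equation as \(v\). On \(\{\xi\neq0\}\) this equation is
elliptic with smooth coefficients, and \(q\) is subcritical in dimension
\(N\). So \(v\) and \(v_+\) are locally bounded there, and \(v-v_+\) solves a
linear elliptic equation with a locally bounded potential. It vanishes on
\(\{\zeta\cdot e>0\}\), which meets every component of \(\{\xi\neq0\}\).
Unique continuation \cite{Ar} gives \(v=v_+\), as claimed.

For \(j\geq1\), the hyperplane \(\{\zeta_j=0\}\) corresponds to
\(\{y_j=0\}\). After a \(y\)-translation of \(u\), each of these bisects the
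mass. The hyperplane \(\{\zeta_0=0\}\) corresponds to
\(\{|x|^4+4|y|^2=1\}\). After a dilation it bisects the mass too, and the
earlier conditions persist. By the claim, \(v\) is invariant under
\(\zeta\mapsto-\zeta\). Therefore every hyperplane \(\{\zeta\cdot e=0\}\)
bisects the mass, and \(v\) is radial in \(\zeta\).

Averaging Lipschitz approximants over \(O(n+1)\) now shows that
\(v\in H^1(\Sp^N)\) and \(|Dv|=|\nabla_{\Sp^N}v|\). Note that
\(m(Q-2)/4=m/(q-2)\). Inequality \eqref{eq:beckner} with \(p=q\) yields
\[
 \mathcal A(v)\geq\frac{m(Q-2)}4|\Sp^N|^{2/Q}
 \Bigl(\int_{\Sp^N}|v|^q\,d\sigma\Bigr)^{2/q}
 +\frac nN\int_{\Sp^N}|\nabla_{\Sp^N}v|^2\,d\sigma.
\]
Constants give equality. As \(v\) is a minimizer, it is constant.
\end{proof}

Write \(\Phi=F/\|F\|_q\), and put
\[
 I_d(p)=\int_{\R^d}(1+|z|^2)^{-p}\,dz=\frac{\pi^{d/2}\Gamma(p-d/2)}{\Gamma(p)}.
\]
Integrating first in \(y\) gives
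\(\int(1+t)^jH^{-p}=2^{-n}I_n(p)I_m(2p-n-j)\). It follows that \(\int\Phi^2\)
and \(\int|x|^4\Phi^q\) are finite exactly when \(Q>4\), and that
\[
 \int|x|^2\Phi^q=\frac m{Q-2},\qquad
 \frac{\int F^2}{\int F^q}=\frac{4(N-1)}{Q-4}\quad(Q>4).
\]
By \eqref{eq:F}, \(S_G=m(Q-2)\|F\|_q^{q-2}\). Consequently,
\begin{equation}\label{eq:aG}
 a_G\int\Phi^2=\frac nQS_G\int|x|^2\Phi^q\qquad(Q>4).
\end{equation}

\subsection{An inequality at the Euclidean critical exponent}

For \(N\geq3\), let \(2^*=2N/(N-2)\). Denote the Euclidean Sobolev constant by
\(\Sob=\frac14N(N-2)|\Sp^N|^{2/N}\). Put
\begin{equation}\label{eq:Sigma}
 \lambda=\frac{m(Q-2)}{N(N-2)},\qquad
 \Sigma=\max\bigl\{\min\{1,\lambda\},\,4^{-(n+1)/N}\bigr\}\,\Sob.
\end{equation}
For \(N=2\), put \(\Sigma=2/3\). In all dimensions let
\(\eta(x)=|x|(1+|x|^2)^{-1/2}\). This function is bounded and \(1\)-Lipschitz.

\begin{lemma}\label{lem:critical}
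For every \(u\in H_a\),
\begin{equation}\label{eq:holder}
 \M(\eta u)^{Q-2}\leq\|u\|_2^{2n}\bigl(\E_G(\eta u)/\Sigma\bigr)^N.
\end{equation}
\end{lemma}

\begin{proof}
By density we may take \(u\in C_c^\infty\). Since \(\eta\leq|x|\), cutting
\(u\) off in \(\{|x|<\delta\}\) changes \(\eta u\) by \(o(1)\) in \(H_a\) as
\(\delta\to0\). So we may assume \(w=\eta u\in C_c^\infty(\{x\neq0\})\).

Let \(N\geq3\). We have \((1+t)^s=\eta^{-2s}t^s\) and \(1-s=(N-2)/(Q-2)\).
H\"older's inequality gives
\[
 \M(w)\leq\|u\|_2^{2s}\,J(w)^{1-s},\qquad J(w)=\int t^{n/(N-2)}|w|^{2^*}.
\]
It remains to prove \(\E_G(w)\geq\Sigma J(w)^{2/2^*}\).

View \((t,Y)\) as a point of hyperbolic space \(\Hy^{n+1}\), and set
\(U=t^{(Q-2)/4}w\). We have \(dz=2^{-n-1}t^{Q/2}\,dV_\Hy\,d\theta\).
Integration by parts gives, with integrals over
\(\Hy^{n+1}\times\Sp^{m-1}\),
\begin{align}
 2^{n+1}\E_G(w)&=\int\Bigl[4\Bigl(|\nabla_\Hy U|^2-\frac{n^2}4U^2\Bigr)
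 +|\nabla_\theta U|^2+\frac{(m-2)^2}4U^2\Bigr],\label{eq:hyp}\\
 2^{n+1}J(w)&=\int|U|^{2^*}.\notag
\end{align}
The first bracket has nonnegative integral, since the spectrum of
\(\Hy^{n+1}\) starts at \(n^2/4\). If its factor \(4\) is replaced by \(1\),
the right side of \eqref{eq:hyp} becomes the Dirichlet integral of
\(t^{-(N-2)/2}U\) in the Euclidean variables \((t\theta,Y)\in\R^N\). The
Sobolev inequality then gives the constant \(4^{-(n+1)/N}\Sob\).

For the other constant, rearrange \(|U(\cdot,\theta)|\) about the point
\((t,Y)=(1,0)\), for each \(\theta\). This preserves \(\int U^2\) and \(J\).
It does not increase \(\int|\nabla_\Hy U|^2\), by the hyperbolic
P\'olya--Szeg\H o inequality \cite{Ba}. Rearrangement is an \(L^2\)
contraction, so difference quotients show that \(\int|\nabla_\theta U|^2\)
does not increase either. The function \(v\) that corresponds to \(w\) in
\eqref{eq:sphere} is \(|\xi|^{-(Q-2)/2}U\). It is now radial in \(\zeta\).
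Hence \eqref{eq:beckner} with \(p=2^*\) gives
\[
 \E_G(w)\geq\min\{1,\lambda\}\,\Sob
 \Bigl(\int_{\Sp^N}|v|^{2^*}d\sigma\Bigr)^{2/2^*}.
\]
Finally,
\(J(w)=\int|\xi|^{2n/(N-2)}|v|^{2^*}d\sigma\leq\int|v|^{2^*}d\sigma\).

Now let \(N=2\), and put \(k=(1+x^2)^{1/2}=|x|/\eta\). Then
\[
 \M(w)=\int k^2w^6\leq\int\sup_x(kw^4)\,dy\int\sup_y(kw^2)\,dx.
\]
The second factor is at most \(\int k|ww_y|\leq\|u\|_2\|xw_y\|_2\). For the
first, use \(|k'|\leq k/|x|\) and Hardy's inequality
\(\|w/x\|_2\leq2\|w_x\|_2\):
\[
 \int\sup_x(kw^4)\,dy\leq\int k|w|^3\Bigl(2|w_x|+\frac{|w|}{2|x|}\Bigr)
 \leq3\M(w)^{1/2}\|w_x\|_2.
\]
Thus \(\M(w)^{1/2}\leq\frac32\|u\|_2\,\E_G(w)\), which is \eqref{eq:holder}.
\end{proof}

\section{The escape model}

\subsection{Lower bounds for the Euclidean constant}

Fix \(N\geq3\). For integers \(k\geq1\), put \(Q_k=N+k\),
\(q_k=2Q_k/(Q_k-2)\), and
\[
 \Lambda_k=\inf\bigl\{\|\nabla v\|_2^2\,\|v\|_{q_k}^{-2Q_k/N}:
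 v\in H^1(\R^N),\ \|v\|_2=1\bigr\}.
\]
H\"older's inequality shows that \(\Lambda_k\) is nondecreasing in \(k\).
Optimizing over dilations gives
\begin{equation}\label{eq:SE}
 S_E(1)^Q=\frac{Q^Q}{N^Nn^n}\,\Lambda_n^N.
\end{equation}

Put \(k'=N+2k-2\geq k\), so that \(q_{k'}=1+q_k/2\). The sharp inequality of
Del Pino and Dolbeault \cite{DD} states that
\begin{equation}\label{eq:DD}
 \int|\nabla v|^2\geq c_k\Bigl(\int|v|^{q_k}\Bigr)^{(Q_k-2+k)/N}
 \Bigl(\int|v|^{q_{k'}}\Bigr)^{-2k/N},
\end{equation}
with equality for \(v=(1+|z|^2)^{-(Q_k-2)/2}\). Evaluating at this function,
\[
 c_k=\frac{N(Q_k-2)^2}{k'}\Bigl(\frac{2Q_k-2}{k'}\Bigr)^{2k/N}I_N(Q_k)^{2/N}.
\]
In particular, \(c_1=\frac14(N-1)^2|\Sp^N|^{2/N}\).

\begin{lemma}\label{lem:chain}
For every \(k\geq1\),
\[
 \Lambda_k^{Q_k-2+k}\geq c_k^{Q_k-2}\Lambda_{k'}^k,\qquad \Lambda_k\geq c_k.
\]
\end{lemma}

\begin{proof}
If \(\|v\|_2=1\), then
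\(\int|v|^{q_{k'}}\leq(\|\nabla v\|_2^2/\Lambda_{k'})^{N/(2Q_k-4)}\).
Insert this in \eqref{eq:DD} and raise to the power \(Q_k-2\). This gives the
first inequality. The second follows because \(\Lambda_{k'}\geq\Lambda_k\).
\end{proof}

\subsection{Moments of the ground state}

Let \(N\geq2\). Let \(W\) be a positive radial minimizer for \(S_E(1)\),
scaled so that \(-\Delta W+W=W^{q-1}\). Both \(W\) and its derivatives decay
exponentially. The Pohozaev identity gives
\(\int|\nabla W|^2=\frac Nn\int W^2\) and \(\int W^q=\frac Qn\int W^2\).
Define
\[
 P=\frac{\int|z|^2|\nabla W|^2}{\int W^2},\qquad
 V=\frac{\int|z|^2W^2}{\int W^2},\qquad
 X=\frac{\int|z|^2W^q}{\int W^2},
\]
and
\begin{equation}\label{eq:aE}
 \kappa=\frac16+\frac X{3NQ},\qquad
 a_E=\frac n4\bigl[1+(1-4\kappa)(2m-n-5)\bigr].
\end{equation}

\begin{lemma}\label{lem:moments}
One has \(a_E<3n/4\). If \(m=n=1\), then \(a_E<0\).
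\end{lemma}

\begin{proof}
Multiply the equation by \(|z|^2W\) and by \(|z|^2z\cdot\nabla W\). This gives
\begin{equation}\label{eq:virial}
 P+V-X=N,\qquad (N-4)P+(N+2)V=\frac{2(N+2)}qX.
\end{equation}
Put \(d=2m+5n-2\). Eliminating \(P\), we find \(2dX/Q=N(N-4)+6V\). The
uncertainty principle gives \(V\geq Nn/4\). Hence \(X/(NQ)\geq(d-6)/(4d)\),
which means \(1-4\kappa\leq2/d\).

Let \(L=-\Delta+1-(q-1)W^{q-2}\). As \(W\) is a minimizer, \(L\geq0\) on odd
functions. We have \(L\partial_jW=0\) and
\(L(z_jW)=-2\partial_jW-(q-2)z_jW^{q-1}\). Test \(L\) with
\(z_jW+\mu|z|^2\partial_jW\) and sum over \(j\). For all real \(\mu\),
\begin{equation}\label{eq:secondvar}
 N-(q-2)X+2\mu\Bigl(\frac{(q-2)(N+2)}qX-2P\Bigr)+4\mu^2P\geq0.
\end{equation}
The choice \(\mu=0\) gives \(X\leq N(Q-2)/4\), so \(\kappa<1/4\). Thus
\(0<1-4\kappa\leq2/d\). Since \(2m-n-5<d\), we obtain \(a_E<3n/4\).

If \(m=n=1\), then \(N=2\) and \(q=6\), and \eqref{eq:virial} gives
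\(P=\frac43+\frac49X\). With \(\mu=1/3\), inequality \eqref{eq:secondvar}
reads \(\frac{22}{27}-\frac{212}{81}X\geq0\). Hence \(X\leq33/106<3/8\), and
\(a_E=\frac29X-\frac1{12}<0\).
\end{proof}

\section{Binding tests and nonemptiness}

\subsection{Trial functions}

The first assertion below is the singular test of
\cite[Proposition 6.2]{DY}, made explicit by Theorem \ref{thm:sharp}.

\begin{proposition}\label{prop:singular}
If \(Q>4\) and \(0<a<a_G\), then \(S_a<S_G\). If \(Q\in\{5,6\}\), this also
holds for \(a=a_G\).
\end{proposition}

\begin{proof}
Let \(h\in C_c^\infty\) and
\(u_\varepsilon=D_{\sqrt\varepsilon,0}(\Phi+\varepsilon h)\in H_a\). Put
\(\ell=\int\Phi^{q-1}h\). Then
\[
 \E_a(u_\varepsilon)=S_G+2\varepsilon S_G\ell+\varepsilon^2\E_G(h)
 +a\varepsilon\|\Phi+\varepsilon h\|_2^2.
\]
Note that \(s/q=n/(2Q)<1\). H\"older's and Taylor's inequalities give
\begin{align*}
 \M(u_\varepsilon)^{1/q}
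 &\geq\int(1+\varepsilon t)^{s/q}(\Phi+\varepsilon h)\Phi^{q-1}\\
 &\geq1+\varepsilon\Bigl(\ell+\frac n{2Q}\int t\Phi^q\Bigr)
 -\varepsilon^2\Bigl(\int t^2\Phi^q+\int t\Phi^{q-1}|h|\Bigr).
\end{align*}
Since \(\int t^2\Phi^q<\infty\), the last integral is at most
\(C\|h\|_q\leq C\E_G(h)^{1/2}\). Use \(b^2\geq2b-1\) and \eqref{eq:aG}. With
\(C\) independent of \(h\), we get
\[
 \E_a(u_\varepsilon)-S_G\M(u_\varepsilon)^{2/q}
 \leq\varepsilon(a-a_G)\|\Phi\|_2^2
 +\varepsilon^2\Bigl(2\E_G(h)+2a\int\Phi h+C\Bigr)+O(\varepsilon^3).
\]
For \(a<a_G\), take \(h=0\) and \(\varepsilon\) small.

For \(a=a_G\), fix a nonzero smooth \(\psi\geq0\) supported in
\(\{1<|x|^4+4|y|^2<16\}\). Take
\[
 h=-\delta\sum_{j=1}^k2^{j(4-Q)}\psi(2^{-j}x,4^{-j}y),\qquad
 \sigma_k=\sum_{j=1}^k2^{j(6-Q)}.
\]
The supports are disjoint, and \(\Phi\geq c\,2^{j(2-Q)}\) on the \(j\)-th one.
So \(\E_G(h)=\delta^2\E_G(\psi)\sigma_k\) and
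\(\int\Phi h\leq-c'\delta\sigma_k\). If \(Q\leq6\), then
\(\sigma_k\to\infty\). For small \(\delta\) and large \(k\), the coefficient
of \(\varepsilon^2\) is negative.
\end{proof}

The escape test of \cite{DY} uses affine coordinates. We use geodesic
coordinates instead, as in Aubin's expansion \cite{Au}. Similar curvature
coefficients for subcritical ground states appear in \cite{MP}.

\begin{proposition}\label{prop:escape}
If \(a>\max\{0,a_E\}\), then \(S_a<S_E(a)\).
\end{proposition}

\begin{proof}
On \(\{x\neq0\}\), consider the metric \(g=dx^2+|x|^{-2}dy^2\). Its volume
form is \(|x|^{-n}dz\). It is a warped product with warping function
\(f=1/|x|\), so
\[
 \mathrm{Scal}_g=-2n\frac{\Delta f}f-n(n-1)\frac{|\nabla f|^2}{f^2}
 =\frac{n(2m-n-5)}{|x|^2}.
\]
Put \(K_0=n(2m-n-5)\) and \(V_0=n(2m-n-4)/4\). Then \(a_E=V_0-\kappa K_0\).

For \(w\in C_c^\infty(\{x\neq0\})\), let \(u=D_{R,0}(|x|^{-n/2}w)\).
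Integration by parts gives
\begin{align*}
 \E_a(u)&=\int\bigl(|\nabla w|_g^2+(V_0|x|^{-2}+aR^2)w^2\bigr)dv_g,\\
 \M(u)&=R^{2s}\int(1+R^{-2}|x|^{-2})^s|w|^q\,dv_g.
\end{align*}
Let \(r\) be the \(g\)-distance to a point \((e,0)\) with \(|e|=1\). Let \(Z\)
be the multiple of \(W(\sqrt a\,\cdot)\) with \(\|Z\|_q=1\). Take
\(w=\chi(r)Z(Rr)\), where \(\chi\) is a fixed cutoff with small support and
\(\chi=1\) near \(0\).

In normal coordinates, the spherical mean of the volume density is
\(1-K_0r^2/(6N)+O(r^3)\). By exponential decay, as \(R\to\infty\),
\begin{align*}
 R^{N-2}\E_a(u)&=S_E(a)+R^{-2}\Bigl(V_0-\frac{K_0}{6N}(P+V)\Bigr)\|Z\|_2^2
 +o(R^{-2}),\\
 R^{N-2s}\M(u)&=1+R^{-2}\Bigl(s-\frac{K_0}{6N}\int|z|^2Z^q\Bigr)+o(R^{-2}).
\end{align*}
The powers of \(R\) cancel in the quotient, because
\(N-2=\frac2q(N-2s)\). Moreover,
\[
 \frac{2s}qS_E(a)=a\|Z\|_2^2,\qquad S_E(a)\int|z|^2Z^q=X\|Z\|_2^2,\qquad
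 P+V-\frac2qX=6N\kappa.
\]
The last identity comes from \eqref{eq:virial}. Therefore
\[
 \frac{\E_a(u)}{\M(u)^{2/q}}=S_E(a)+R^{-2}(a_E-a)\|Z\|_2^2+o(R^{-2}).
 \qedhere
\]
\end{proof}

\subsection{Comparison of the thresholds}

\begin{proof}[Proof of Theorem \ref{thm:binding}]
Let \(m=n=1\). Lemma \ref{lem:moments} and Proposition \ref{prop:escape} give
\(S_a<S_E(a)\) for all \(a>0\). Since \(S_E(a)\leq S_G\) for \(a\leq a_0\), we
have \((0,a_0]\subset\B\). Together with (B), this proves (ii).

Let \(N\geq4\), so that \(Q\geq5\). It suffices to show \(a_0<a_G\). Indeed,
Proposition \ref{prop:singular} then gives \(S_a<S_G\leq S_E(a)\) on
\([a_0,a_G)\).

Theorem \ref{thm:sharp}, \eqref{eq:SE} and the value of \(c_1\) give
\[
 a_0^n=\frac{S_G^Q}{S_E(1)^Q}
 =\Bigl(\frac n4\Bigr)^n\Bigl(\frac{m(Q-2)}Q\Bigr)^Q
 \Bigl(\frac N{(N-1)^2}\Bigr)^N\Bigl(\frac{c_1}{\Lambda_n}\Bigr)^N.
\]
Dividing by \(a_G^n\), we obtain \((a_0/a_G)^n=\rho\,(c_1/\Lambda_n)^N\), where
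\[
 \rho=\rho(m,n)=\Bigl(1+\frac{n-1}m\Bigr)^{-m}
 \Bigl(1-\frac m{(N-1)Q}\Bigr)^N\Bigl(1+\frac2{Q-4}\Bigr)^n.
\]

Suppose \(N\geq5\). Since \(\Lambda_n\geq\Lambda_1\geq c_1\), we only need
\(\rho<1\). The middle factor is at most \(e^{-m/Q}\). The function
\((1+b/k)^k\) increases in \(k\) for \(b>0\), and \((1+1/k)^{k+b}\) decreases
in \(k\) for \(b\geq1\). Hence
\[
 \begin{array}{ll}
 n=1,\ m\geq4:&\rho=\bigl(1+\frac1{m+1}\bigr)^{-(m+1)}\frac m{m-2}
 \leq2\bigl(\frac56\bigr)^5<1,\\[4pt]
 n=2,\ m\geq3:&\rho\leq\frac{27}{64}\,e^{-3/7}\,\frac{25}9<1,\\[4pt]
 n\geq3,\ m\geq2:&\rho\leq\frac14\bigl(1+\frac1{n-1}\bigr)^n
 \leq\frac{27}{32}<1,\\[4pt]
 n\geq4,\ m=1:&\rho\leq\frac1n\bigl(1+\frac1{n-3/2}\bigr)^n
 \leq\frac14\bigl(\frac75\bigr)^4<1.
 \end{array}
\]

Suppose \(N=4\). Then
\[
 \rho(3,1)=\frac{768}{625}=1.2288,\qquad \rho(2,2)<1.11,\qquad
 \rho(1,3)<1.27,
\]
and \(c_k^2=4\pi^2(k+2)^3(k+3)^{k-1}(k+1)^{-k-2}\). In particular,
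\[
 c_1^2=13.5\,\pi^2,\qquad c_2^2>15.8\,\pi^2,\qquad
 c_4^2>18.96\,\pi^2,\qquad c_{10}^2>23.3\,\pi^2.
\]
For \(n=2,3\), we get \((\Lambda_n/c_1)^4\geq(c_2/c_1)^4>1.36>\rho\).
For \(n=1\), apply Lemma \ref{lem:chain} with \(k=1,4,10\). It gives
\(\Lambda_1^4\geq c_1^3\Lambda_4\) and
\[
 (\Lambda_4/\pi)^{10}\geq\frac{c_4^6c_{10}^4}{\pi^{10}}
 >18.96^3\cdot23.3^2>3.7\cdot10^6>20.5^5.
\]
Thus \((\Lambda_1/c_1)^4\geq\Lambda_4/c_1>(41/27)^{1/2}>1.23>\rho(3,1)\).
\end{proof}

\section{The right endpoint}

Let \(u\) attain \(S_a\), with \(\M(u)=1\). Introduce the probability measure
\(d\nu=(1+|x|^2)^s|u|^q\,dz\), and put \(\tau=\int\eta^2\,d\nu>0\).
Differentiating the quotient of \(D_{r,0}u\) at \(r=1\) gives the identity of
\cite[Corollary 7.3]{DY}:
\begin{equation}\label{eq:poho}
 a\|u\|_2^2=\frac nQS_a\tau.
\end{equation}
Let \(f\) be a bounded \(1\)-Lipschitz function of \(x\). Testing the
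Euler--Lagrange equation with \(f^2u\) gives
\begin{equation}\label{eq:IMS}
 \E_a(fu)=S_a\int f^2\,d\nu+\int|\nabla f|^2u^2
 \leq S_a\int f^2\,d\nu+\|u\|_2^2.
\end{equation}

\subsection{Nonattainment for large parameters}

\begin{proof}[Proof of Theorem \ref{thm:endpoints}]
The first assertion follows from Lemma \ref{lem:moments} and Proposition
\ref{prop:escape}.

Suppose that \(S_a\) is attained by \(u\). Jensen's inequality gives
\(\M(\eta u)\geq\tau^{q/2}\). Combine this with Lemma \ref{lem:critical},
\eqref{eq:poho}, and \eqref{eq:IMS} for \(f=\eta\):
\[
 \tau^Q\leq\Bigl(\frac{nS_a\tau}{Qa}\Bigr)^n
 \Bigl(\frac{S_a\tau}\Sigma\Bigr)^N\Bigl(1+\frac n{Qa}\Bigr)^N.
\]
Since \(Q=N+n\), the factor \(\tau\) cancels. Using \(S_a\leq S_G\), we find
\[
 a\leq Ae^{N/(Qa)},\qquad A=\frac nQ\Bigl(\frac{S_G^Q}{\Sigma^N}\Bigr)^{1/n}.
\]
The inequality \(e^{-b}\geq1-b\) now gives
\begin{equation}\label{eq:abound}
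 a\leq A+N/Q.
\end{equation}

For \(N=2\), we have \(S_G^3=\pi^2/4\), so \(A=3\pi^2/16\). For \(N\geq3\),
Theorem \ref{thm:sharp} gives
\[
 A=\frac{mn(Q-2)}{4Q}\Bigl(\frac{\lambda\Sob}\Sigma\Bigr)^{N/n},\qquad
 \lambda=\frac{(N-1)^2-(n-1)^2}{(N-1)^2-1}.
\]
If \(n\geq2\), then \(\lambda\leq1\) and \(\lambda\leq3m/N\). The two
constants in \eqref{eq:Sigma} give, respectively,
\[
 A\leq\frac{mn}4,\qquad
 A\leq\frac{mn}4\,4^{(n+1)/n}\lambda\leq\frac{6m^2n}N.
\]
If \(n=1\) and \(m\geq2\), then \(\Sigma=\Sob\) and
\(\lambda=1+1/(m^2-1)\). We have
\[
 \lambda^{m+1}\leq e^{1/(m-1)}\leq1+\frac2m+\frac4{m^2}.
\]
For \(m=2\) the last step is \(e\leq3\). For \(m\geq3\) it follows from
\(\log(1+2/m)\geq2/(m+1)\). Hence
\[
 A+\frac NQ\leq\frac{m^2+2m+4}{4(m+2)}+\frac{m+1}{m+2}=\frac m4+1.
\]
Here \(m/4\) is the smaller term in \eqref{eq:nonatt}. So in every case
\eqref{eq:abound} excludes the range \eqref{eq:nonatt}. By (A), \(\B\) is
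bounded.

Let \(N\geq4\). Fact (B) and Propositions \ref{prop:singular} and
\ref{prop:escape} give \(a_-\leq\max\{0,a_E\}<3n/4\) and \(a_+\geq a_G\).
Also
\[
 \frac{mn}4-a_G=\frac{mn}4\cdot\frac{Q(n-1)+4m}{Q(N-1)}<\frac{n(n+3)}4,
 \qquad a_G\geq\frac{m^2n}{20N}.
\]
The upper bounds in \eqref{eq:location} follow from \eqref{eq:nonatt} and
\(m^2n/N\geq1/2\).
\end{proof}

\subsection{Attainment at the endpoint}

Theorem \ref{thm:right} is analogous to the alternative of Djadli and Druet
\cite{DjD} for the second Sobolev constant on a compact manifold.

\begin{proof}[Proof of Theorem \ref{thm:right}]
Theorem \ref{thm:endpoints} gives \(a_+<\infty\). Suppose that \(S_{a_+}\) is
not attained. Take \(u_j,a_j,r_j,c_j\) from (C), and put
\(v_j=D_{r_j,c_j}^{-1}u_j\). By Theorem \ref{thm:sharp}, we can adjust the
signs, \(r_j\) and \(c_j\) so that \(v_j\to\Phi\) in \(L^q\). Along a
subsequence the convergence also holds almost everywhere. Set
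\[
 \beta_j=\|v_j\|_2^2,\qquad
 \eta_j=\frac{|x|}{(1+r_j^2|x|^2)^{1/2}},\qquad
 d\nu_j=(1+r_j^2|x|^2)^s|v_j|^q\,dz.
\]
By Scheff\'e's lemma, the probability measures \(\nu_j\) converge to
\(\Phi^q\,dz\) in total variation. Identity \eqref{eq:poho} becomes
\begin{equation}\label{eq:pohoj}
 a_j\beta_j=\frac nQS_{a_j}\int\eta_j^2\,d\nu_j.
\end{equation}

Fix \(T>0\) and let \(f_j=(\eta_j-T)_+\). Apply \eqref{eq:IMS} to \(u_j\) with
\(f=(\eta-Tr_j)_+\), and bound its left side below by
\(S_{a_j}\M(fu_j)^{2/q}\). After rescaling,
\[
 \Bigl(\int f_j^q\,d\nu_j\Bigr)^{2/q}
 \leq\int f_j^2\,d\nu_j+\frac{\beta_j}{S_{a_j}}.
\]
H\"older's inequality gives
\[
 \int f_j^2\,d\nu_j\leq\nu_j(|x|>T)^{2/Q}\Bigl(\int f_j^q\,d\nu_j\Bigr)^{2/q}.
\]
Hence, for large \(T\) and then large \(j\), we have
\(\int f_j^2\,d\nu_j\leq\varepsilon_T\beta_j\), where \(\varepsilon_T\to0\) as
\(T\to\infty\). On \(\{\eta_j>2T\}\) we have \(\eta_j\leq2f_j\). Therefore
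\[
 \int\eta_j^2\,d\nu_j\leq\int\min\{|x|,2T\}^2\,d\nu_j+4\varepsilon_T\beta_j.
\]
Insert this in \eqref{eq:pohoj} and absorb the last term. Let \(j\to\infty\)
and then \(T\to\infty\). Fatou's lemma yields
\[
 a_+\int\Phi^2\leq\frac nQS_G\int|x|^2\Phi^q<\infty.
\]
Thus \(Q>4\), and \eqref{eq:aG} gives \(a_+\leq a_G\). By Proposition
\ref{prop:singular} and (B), we have \(a_+\geq a_G\), strictly if
\(Q\in\{5,6\}\). So \(Q\geq7\) and \(a_+=a_G\).

For \(m=n=1\), we have \(Q=3\). The last assertion follows from Theorem
\ref{thm:binding}(ii), (A) and (B).
\end{proof}

\end{document}
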